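\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

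\begin{document}
\title{N\'eron models of Lagrangian fibrations with arbitrary fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to B$ be a projective Lagrangian fibration of a smooth symplectic variety. Kim constructed its N\'eron model $X^n$ when $B$ is smooth and every fiber has a reduced component. We remove both assumptions, and show that $X^n$ is a torsor exactly over the locus of non-multiple fibers. We then extend the N\'eron--Raynaud theorem on elliptic surfaces to every fiber over a smooth point $b$ of $B$: the classical N\'eron model along a general curve through $b$ is obtained from $X$ by one blow-up, and it is the smooth locus of $\pi$ when the fiber is reduced. It follows that, over a smooth base, $X^n$ is separated if and only if it is of finite type, if and only if it is the smooth locus of a birational model of $\pi$. An example of dimension $4$ shows that this model may have to differ from $X$.
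\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of N\'eron and Raynaud, deleting the critical points from a minimal elliptic surface leaves the N\'eron model of its generic fiber. This model is a torsor under the N\'eron model of the Jacobian away from the multiple fibers, and it is empty over them. The purpose of this paper is to find the correct form of these statements for Lagrangian fibrations, with no condition on the fibers.

Varieties are complex and quasi-projective. Let $(X,\sigma)$ be a smooth symplectic variety of dimension $2n$. A \emph{Lagrangian fibration} $\pi:X\to B$ will mean a projective surjection with connected fibers onto a normal variety, with Lagrangian general fiber. We write $X'\subset X$ for the smooth locus of $\pi$, and $B_0\subset B_\reg$ for the locus of smooth fibers. A subscript $0$ denotes restriction to $B_0$. Thus $X_0$ is a torsor under the abelian scheme $P_0=\Aut^\circ_{X_0/B_0}$.

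\begin{definition}[\cite{Hol19,HMOP23}]
A \emph{N\'eron model} of a smooth morphism $Q_0\to B_0$ is a smooth algebraic space $Q^n\to B$ extending it, such that for every smooth $Z\to B$, each $B_0$-morphism $Z_0\to Q_0$ has a unique extension $Z\to Q^n$.
\end{definition}

Kim \cite[Theorem 1.2]{Kim24} proved that $X_0$ and $P_0$ have N\'eron models, the first a torsor under the second, provided that $B$ is smooth and every fiber of $\pi$ has a reduced component. To treat the general case, let $F_1,\dots,F_r$ be the irreducible components of a closed fiber $X_b$. They have dimension $n$, and in a small neighborhood of $X_b$ a smooth fiber is homologous to a unique cycle $\sum m_iF_i$. The $m_i$ are the usual multiplicities when $B$ is smooth at $b$. We call $X_b$ \emph{multiple} if $\gcd(m_1,\dots,m_r)>1$, and denote by $B_\nm\subset B$ the locus of non-multiple fibers. A \emph{model} of $\pi$ is a Lagrangian fibration $Y\to B$ with a birational map to $X$ over $B$ that matches the symplectic forms.

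\begin{theorem}[Existence of the N\'eron models]\label{main:existence}
Let $\pi:X\to B$ be any Lagrangian fibration of a smooth symplectic variety.
\begin{enumerate}
\item The fibration $X_0\to B_0$ has a N\'eron model $X^n\to B$.
\item The image of $X^n\to B$ is $B_\nm$, and $B$ is smooth along $B_\nm$.
\item The abelian scheme $P_0$ has a N\'eron model $P$ over $B_\reg$, and over no larger open subset of $B$. The space $X^n$ is a $P$-torsor over $B_\nm$.
\item The space $X^n$ is covered by the smooth loci $Y'$ of the smooth models $Y$ of $X_U\to U$, where $U$ ranges over the varieties \'etale over $B$.
\end{enumerate}
\end{theorem}

So the conclusion of Kim's theorem holds if and only if $\pi$ has no multiple fiber. This condition is strictly weaker than his (Proposition~\ref{main:examples}).

The mapping property concerns smooth base changes only, so it says nothing about the restriction of $P$ or $X^n$ to a curve. Our central result determines the classical N\'eron models along curves through an arbitrary point. Assume that $B$ is smooth and fix $b\in B\setminus B_0$. An arc $\gamma:\Delta=\Spec\CC[[t]]\to B$ with $\gamma(0)=b$ is \emph{transversal} if $v=\gamma'(0)$ lies outside the tangent cone of $B\setminus B_0$ at $b$. Let $N(\gamma)$ and $M(\gamma)$ be the N\'eron models over $\Delta$ of the generic fibers of $\gamma^*P$ and $\gamma^*X$. Let $\mathsf T$ be the monodromy along $\gamma$ on the first homology $\Lambda\cong\ZZ^{2n}$ of a smooth fiber. Finally, let $P^\circ\subset P$ be the fiberwise neutral component, written $P^{\circ\circ}$ in \cite{Kim24}.

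\begin{theorem}[N\'eron--Raynaud theorem for an arbitrary fiber]\label{main:curves}
Assume that $B$ is smooth, and let $\gamma$ be a transversal arc through $b$.
\begin{enumerate}
\item The group scheme $\gamma^*P^\circ$ is the neutral component of $N(\gamma)$.
\item If $X_b$ is reduced, then $\gamma^*X'=M(\gamma)$. In particular, the irreducible components of $X_b$ form a torsor under the torsion subgroup of $\coker(\mathsf T-1:\Lambda\to\Lambda)$.
\item For arbitrary $X_b$, let $F$ be the smooth locus of $(X_b)_\red$ and let $\nu:N_{F/X}\to T_bB$ be the map induced by $d\pi$ on the total space of its normal bundle. If $v$ is general, the special fiber of $M(\gamma)$ is isomorphic to $\nu^{-1}(v)$.
\end{enumerate}
\end{theorem}

For $n=1$ we recover the classical theorem. For $n>1$ the scheme $\gamma^*X$ need not even be normal. Transversality cannot be dropped. Indeed, take the product of an elliptic fibration with a smooth one, and the arc $(t^2,t)$. Then (1) fails at a fiber of type $\mathrm I_0^*$, and (2) fails at a fiber of type $\mathrm I_1$.

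Kim showed that $X^n$ can be non-separated and of infinite type. He expected that in every dimension each of these defects occurs exactly when $X'\ne X^n$; see \cite[Proposition 1.7]{Kim24} and the paragraph after it. Theorem~\ref{main:curves} leads to the following answer.

\begin{theorem}[Separatedness and finite type]\label{main:finite}
If $B$ is smooth, the following are equivalent.
\begin{enumerate}
\item $X^n\to B$ is separated.
\item $X^n\to B$ is of finite type.
\item Each closed fiber of $X^n\to B$ has finitely many components.
\item $X^n$ is a quasi-projective scheme.
\item $X^n=Y'$ for some smooth model $Y$ of $\pi$.
\end{enumerate}
When they hold, $X'_b=X^n_b$ for every reduced fiber $X_b$. Conditions \textup{(1)--(4)} are also equivalent to one another for $P$ in place of $X^n$.
\end{theorem}

Thus Kim's expectation is true for fibrations with reduced fibers, and it is true in general after a change of model. The change of model cannot be avoided.

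\begin{proposition}[Two examples]\label{main:examples}\leavevmode
\begin{enumerate}
\item There is a Lagrangian fibration of a smooth symplectic fourfold over a smooth surface such that $X'\to B$ is surjective and $X^n$ is quasi-projective, but $X'\neq X^n$.
\item There is a Lagrangian fibration $X\to\PP^7$ of a projective hyper-K\"ahler manifold that has a rational section, hence no multiple fiber, and has a fiber without reduced components.
\end{enumerate}
\end{proposition}

The first example contradicts Proposition 1.7(2) of the first arXiv version of \cite{Kim24}. Remark~\ref{rmk:flop} locates the discrepancy.

\begin{remark}
Over a smooth base, we also prove the existence of $X^n$ and $P$, Theorem~\ref{main:curves}(1), and the equivalences of Theorem~\ref{main:finite} when $X$ has symplectic singularities. The model $Y$ is then $\QQ$-factorial and terminal instead of smooth. We do not know whether Theorem~\ref{main:curves}(3) holds for every transversal arc.
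\end{remark}

\subsection{Relation to earlier work}
\begin{itemize}
\item Over a smooth base, de Cataldo, Kim and Schnell \cite{dCKS26} construct the group scheme acting on $X$ with no assumption on the fibers, even for singular or K\"ahler $X$. They also discuss the corresponding extension of Kim's construction of $P$. We claim no novelty for the existence of $P^\circ$ and $P$ over a smooth base. A short construction is included because the rest of the paper uses its charts.
\item The passage between multisections of coprime degrees and rational sections is due to Koll\'ar \cite{Kol25b}. Compactifying a quasi-projective Lagrangian fibration by the minimal model program is the method of Sacc\`a \cite{Sac24}. Under Kim's hypotheses, Theorem~\ref{main:existence}(4) is \cite[Theorem 1.6]{Kim24}.
\item The base of a compact hyper-K\"ahler fibration is smooth by \cite{OAI26}, but in our setting $B$ can be singular \cite[Example 4.1]{MX26}. At a point known to be a quotient singularity, the smoothness in Theorem~\ref{main:existence}(2) follows from purity of the branch locus. See \cite{OAI26,Liu26} for recent work on such local questions; our argument is independent of it.
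\item When $\gamma^*X$ is regular, its smooth locus is the N\'eron model by \cite[Corollary 2]{Kol25a} or \cite[Remark 5.3]{Kim24}. As Kim notes there, regularity forces the affine part of $P_b$ to have dimension at most $1$. For compactified Jacobians of reduced locally planar curves, the analogue of the count in Theorem~\ref{main:curves}(2) is in \cite{MRV17}.
\end{itemize}

\subsection{Outline of the proofs}
In \S\ref{sec:existence} we construct $P^\circ$ over a smooth base and glue translates of it to obtain $P$ and $X^n$. In \S\ref{sec:models} we compare $X^n$ with the models of $\pi$. Near a non-multiple fiber we find a smooth model with a regular section, which forces $B$ to be smooth. The main idea of \S\ref{sec:curves} is that $\sigma$ restricts to zero on every divisor lying over $b$, so that $\sigma^n$ vanishes there to order at least $n-1$. We apply this to the classical N\'eron model at the exceptional divisor of the blow-up of $b$, where the order is at most $n-1$. Equality yields Theorem~\ref{main:curves}. Theorem~\ref{main:finite} is deduced in \S\ref{sec:finite}, and the examples are in \S\ref{sec:examples}. Appendix~\ref{sec:background} states the results that we quote.

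\section{The N\'eron models over a smooth base}\label{sec:existence}

From now on $X$ and its models may have symplectic singularities, unless they are said to be smooth. This means that $X$ is normal and that the symplectic form $\sigma$ on $X_\reg$ extends to a resolution. Then $X$ has rational Gorenstein singularities, and $\sigma^n$ trivializes $\omega_X$ \cite{Bea00}. A $1$-form $\alpha$ on $B$ defines a vertical vector field $\xi_\alpha$ on $X$ by $\iota_{\xi_\alpha}\sigma=\pi^*\alpha$. The set $B_0$ is dense by Lemma~\ref{lem:flat}, and $\alpha\mapsto\xi_\alpha$ identifies $\Omega_{B_0}$ with $\Lie P_0$.

\begin{theorem}\label{thm:smoothbase}
Assume that $B$ is smooth.
\begin{enumerate}
\item The abelian scheme $P_0$ extends to a smooth commutative quasi-projective group scheme $P^\circ\to B$ with connected fibers. It acts on $X$, and $\Lie P^\circ=\Omega_B$.
\item Every $P_0$-torsor $Q_0$ has a N\'eron model $Q^n$. The N\'eron model $P$ of $P_0$ contains $P^\circ$ as an open subgroup. The image of $Q^n\to B$ consists of the points near which $Q_0$ has an \'etale local rational section, and $Q^n$ is a $P$-torsor over this image.
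\end{enumerate}
\end{theorem}

By Theorem~\ref{A:neron}(1), the space $Q^n$ depends only on the generic fiber of $Q_0$.

\subsection{The fibers are isotropic}
Here $B$ is only normal. The next three lemmas are forms of results of Matsushita \cite{Mat00,Mat05,Mat15}, which we prove in the generality that we need.

\begin{lemma}\label{lem:isotropic}
Let $\tau:Y\to B$ be projective, with $Y$ smooth and birational to $X$ over $B$. Then $\sigma$ is regular on $Y$, and it vanishes on the smooth locus of every subvariety of a closed fiber of $\tau$.
\end{lemma}

\begin{proof}
Regular forms are invariant under proper birational maps of smooth varieties, so we may assume that $Y$ is a resolution of $X$. The sheaf $R^2\tau_*\cO_Y=R^2\pi_*\cO_X\cong R^2\pi_*\omega_X=R^2\tau_*\omega_Y$ is torsion-free by Theorem~\ref{A:kollar}(1). The Dolbeault class of $\bar\sigma$ gives a holomorphic section of it. This section vanishes generically, hence everywhere. If $Z$ is a resolution of a closed subvariety of a fiber, we get $[\bar\sigma|_Z]=0$ in $H^2(Z,\cO_Z)$. Hodge theory gives $\sigma|_Z=0$.
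\end{proof}

\begin{lemma}\label{lem:flat}
The singular locus of $X$ does not dominate $B$, and all fibers of $\pi$ have pure dimension $n$. If $B$ is smooth, then $\pi$ is flat.
\end{lemma}

\begin{proof}
Let $(S,\sigma_S)$ be a stratum as in Theorem~\ref{A:singular}(1). Functions pulled back from $B$ Poisson commute, so $\pi|_S$ has rank at most $\frac12\dim S$. Hence only the open stratum dominates $B$.

Take a resolution $\rho:Y\to X$ to which local vector fields lift, and let $S'$ be the smooth locus of a component of $\rho^{-1}(S)_\red$. Lifted Hamiltonian flows preserve $S'$, so $S'\to S$ is a surjective submersion. Each tangent space of $S'$ is spanned by lifted Hamiltonian vector fields and by the tangent space to the fiber of $S'\to S$. The latter is isotropic by Lemma~\ref{lem:isotropic}. The lifted Hamiltonian vector field of a function $h$ contracts with $\sigma$ to $\rho^*dh$. Therefore $\sigma|_{S'}=\rho^*\sigma_S$. Applying Lemma~\ref{lem:isotropic} again, we see that $S\cap X_b$ is isotropic in $S$, so its dimension is at most $n$. Flatness follows because $X$ is Cohen--Macaulay.
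\end{proof}

\subsection{The neutral component}
For the rest of this section $B$ is smooth. Fix a $\pi$-ample line bundle $L$. Contraction with $c_1(L)\in H^1(X,\Omega^1_X)$ defines
\[ \theta:\Omega_B\to R^1\pi_*\cO_X,\qquad \alpha\mapsto\iota_{\xi_\alpha}c_1(L). \]
Over $B_0$ this is the differential of the isogeny $\lambda:P_0\to\Pic^\circ_{X_0/B_0}$ given by $g\mapsto g^*L\otimes L^{-1}$. For local coordinates $t_1,\dots,t_n$ on $B$, put $\xi_i=\xi_{dt_i}$ and $dt=dt_1\wedge\dots\wedge dt_n$. Then
\begin{equation}\label{eq:volume}
\iota_{\xi_1}\cdots\iota_{\xi_n}\sigma^n=\pm n!\,dt .
\end{equation}

\begin{lemma}\label{lem:theta}
The map $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
Both sheaves are locally free of rank $n$, by Theorem~\ref{A:kollar}(2). Consider the composition
\[ \omega_B\xrightarrow{\det\theta}\det R^1\pi_*\cO_X\to R^n\pi_*\cO_X\xrightarrow{\sigma^n}R^n\pi_*\omega_X\xrightarrow{\mathrm{tr}}\omega_B. \]
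If $\omega$ represents $c_1(L)$ on a smooth fiber, then $\bigwedge_i\iota_{\xi_i}\omega=\pm\frac1{n!}\iota_{\xi_1}\cdots\iota_{\xi_n}\omega^n$. By \eqref{eq:volume}, the composition is multiplication by a nonzero constant over $B_0$, namely a fixed multiple of $\int\omega^n$. It is therefore an isomorphism over $B$, and $\det\theta$ vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothbase}(1)]
Let $G$ be the fiberwise neutral component of $\Pic_{X/B}$. By Theorem~\ref{A:kollar}(2) it is a smooth group algebraic space with Lie algebra $R^1\pi_*\cO_X$. It has connected fibers, so it is of finite type, but it may fail to be separated. Choose an isogeny $\mu:G_0\to P_0$ with $\lambda\mu=[m]$, and let $G_0$ act on $X_0$ through $\mu$.

Near the identity section this action extends holomorphically to $X$: the point $\exp(w)$ acts by the time-one flow of $m\,\xi_{\theta^{-1}w}$. By Lemma~\ref{A:elementary}(1) and the properness of $\pi$, the action is regular on $V\times_BX$ for a Zariski neighborhood $V$ of the identity section. Since the addition $V\times_BV\to G$ is smooth and surjective, the action is regular everywhere. We obtain a homomorphism $a:G\to\Aut_{X/B}$.

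Its differential is injective on each fiber, because contraction with $c_1(L|_{X_b})$ sends $da(w)$ to $mw\in H^1(X_b,\cO_{X_b})$. So the closed subgroup $\ker a$ is unramified over $B$, and \'etale locally it is a closed subscheme of $B$. Hence the union $J$ of its irreducible components that dominate $B$ is an open and closed subgroup of $\ker a$, \'etale over $B$. Put $P^\circ=G/J$. This is a smooth separated group space with connected fibers that extends $P_0$ and acts on $X$. The map $m\theta^{-1}$ identifies its Lie algebra with $\Omega_B$, compatibly with the identification over $B_0$. Finally, $P^\circ$ is quasi-finite over the Hilbert scheme of $X\times_BX\to B$. It is therefore a quasi-projective scheme, by Zariski's main theorem.
\end{proof}

\subsection{Gluing}
The following lemma plays the role that \cite[Proposition IX.1.1]{Ray70} plays in \cite{Kim24}.

\begin{lemma}\label{lem:rigid}
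Let $p:Z\to B$ be a smooth scheme with a section $e$. A morphism $u:Z_0\to P_0$ with $u\circ e=0$ extends to a morphism to $P^\circ$ on a neighborhood of $e(B)$.
\end{lemma}

\begin{proof}
The Brauer group of a smooth variety is torsion, so some multiple $k\lambda u$ is represented by a line bundle on $X\times_BZ_0$. Let $Y\to X$ be a resolution that is an isomorphism over $B_0$. Extend the line bundle to a line bundle $\mathcal M$ on the smooth variety $Y\times_BZ$. After dividing $\mathcal M$ by the pullback of its restriction along $e$, we may assume that it is trivial along $e$.

Choose a classical neighborhood $U\times D$ of a point of $e(B)$, where $U\subset B$ and $D$ are polydiscs and $e(U)=U\times0$. Then $\mathcal M$ is topologically trivial on $Y_U\times D$. So it is the exponential of a class
\[ w\in H^1(Y_U\times D,\cO)=H^0(U\times D,p^*R^1\pi_*\cO_X). \]
After subtracting $w|_{U\times0}$, we may assume that $w$ vanishes on $U\times 0$. Put $u'=\exp(\theta^{-1}w/k):U\times D\to P^\circ$. Over $B_0$ the difference $u-u'$ takes values in the finite \'etale group $\ker(k\lambda)$ and vanishes on $U_0\times0$. Hence $u=u'$ there, and Lemma~\ref{A:elementary}(1) applies.
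\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothbase}(2)]
Consider all pairs $(U_i,s_i)$, with $U_i$ affine and \'etale over $B$ and $s_i\in Q_0(U_{i,0})$. Let $U_{ij}\subset U_i\times_BU_j$ be the largest open set on which $s_i-s_j$ extends to a section $g_{ij}$ of $P^\circ$. Since $P^\circ$ is separated, the $g_{ij}$ satisfy the cocycle condition. Translation by them defines an \'etale equivalence relation on $\bigsqcup_iP^\circ_{U_i}$. The quotient $Q^n$ is a locally separated algebraic space, smooth over $B$. The maps $g\mapsto g+s_i$ identify it with $Q_0$ over $B_0$.

Let $Z\to B$ be smooth, and suppose that two morphisms $Z\to Q^n$ agree on $Z_0$. \'Etale locally on $Z$ they lift to maps $h_i:Z\to P^\circ_{U_i}$ and $h_j:Z\to P^\circ_{U_j}$, with $s_i-s_j=h_j-h_i$ on $Z_0$. Restricting this equality to local sections of the smooth map $Z\to U_i\times_BU_j$ shows that the image of that map lies in $U_{ij}$. Then $h_j=h_i+g_{ij}$, so the two morphisms are equal.

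By this uniqueness, it suffices to extend a given $u:Z_0\to Q_0$ \'etale locally near each closed point $z\in Z$. We may assume that $p:Z\to B$ has a section $e$ through $z$. Put $s=u\circ e$. By Lemma~\ref{lem:rigid}, the map $u-s\circ p$ extends to $P^\circ$ near $z$. So $u$ extends to the chart indexed by $s$.

Thus $Q^n$ is a N\'eron model. Its image is as stated, because rational sections are regular over $B_0$ by Theorem~\ref{A:neron}(1). The mapping property extends the group law to $P$ and the action to $Q^n$. Each $s_i$ gives an isomorphism $P_{U_i}\cong Q^n_{U_i}$, by uniqueness of N\'eron models. The chart $P^\circ\to P$ of the zero section is an open immersion by Lemma~\ref{A:elementary}(2).
\end{proof}

The vector fields $\xi_1,\dots,\xi_n$ trivialize the relative tangent bundle of $Q^n$. So the formula
\begin{equation}\label{eq:vol}
\iota_{\xi_1}\cdots\iota_{\xi_n}\vol=dt
\end{equation}
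defines a nowhere vanishing, translation invariant $2n$-form $\vol$ on $Q^n$, independent of the coordinates. On $X_0$ it is a constant multiple of $\sigma^n$, by \eqref{eq:volume}.

\section{Birational models and non-multiple fibers}\label{sec:models}

We prove the following two theorems and then deduce Theorem~\ref{main:existence}.

\begin{theorem}\label{thm:models}
Assume that $B$ is smooth.
\begin{enumerate}
\item For every model $Y$, the birational map $Y'\dashrightarrow X^n$ is an open immersion.
\item Every quasi-projective open subscheme $V\subset X^n$ containing $X_0$ lies in $Y'$ for some $\QQ$-factorial terminal model $Y$. If $X$ is smooth, so is $Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:section}
Let $X$ be smooth, $B$ normal, and $b\in B$ a closed point. The following are equivalent, and they imply that $B$ is smooth at $b$.
\begin{enumerate}
\item The fiber $X_b$ is not multiple.
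\item Over an \'etale neighborhood of $b$, the fibration $\pi$ has a rational section.
\item Over an \'etale neighborhood of $b$, some smooth model has a regular section.
\end{enumerate}
\end{theorem}

\subsection{Smooth loci of models}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
(1) The map is regular over $B_0$ by Theorem~\ref{A:neron}(1), hence everywhere by the mapping property. It pulls $\vol$ back to a nowhere vanishing form, so it is \'etale. Now apply Lemma~\ref{A:elementary}(2).

(2) Embed $V$ as a dense open subset of a smooth variety $\bar V$ projective over $B$. The canonical divisor $E=\operatorname{div}(\sigma^n)$ of $\bar V$ is effective and disjoint from $V$. It is vertical because $V\supset X_0$. Given a prime divisor $T\subset B$, choose a prime divisor of $X$ that dominates $T$. The form $\sigma^n$ has order $0$ along it, and positive order along every divisor exceptional over $\bar V$. So the chosen divisor appears on $\bar V$, and it is not a component of $E$.

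By Theorem~\ref{A:mmp}(1), a minimal model program over $B$ ends with a $\QQ$-factorial terminal variety $Y$ on which $E$ becomes zero. Thus $Y$ is a model. Each contracted curve has negative degree on the transform of $E$ and so lies in its support. Hence the program leaves $V$ unchanged, and $V\subset Y'$. The last assertion follows from Theorem~\ref{A:mmp}(3).
\end{proof}

\subsection{Regular sections near a non-multiple fiber}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
Condition (3) implies (2). It also makes an \'etale neighborhood of $b$ a retract of a smooth variety, hence formally smooth, hence smooth. If (2) holds, let $\Sigma$ be the closure of the section. Since $X$ is smooth, the intersection numbers $\Sigma\cdot F_i$ are integers, and $\sum m_i\,\Sigma\cdot F_i=1$. This gives (1).

Assume (1). We will construct a rational section and a smooth model on which this section avoids an ample divisor in codimension one. We keep $B$ affine and shrink it around $b$ when needed.

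\smallskip
(Step 1: the rational section.) Take a smooth $n$-dimensional germ transverse to $F_i$ at a general point. Over an \'etale neighborhood of $b$ it gives a smooth closed subvariety $W_i\subset X$ that is finite over $B$ and meets $X_b$ at that point only. Its degree over $B$ is $W_i\cdot\sum m_jF_j=m_i$. In particular $B$ is $\QQ$-factorial, being a normal finite image of a smooth variety \cite[Lemma 5.16]{KM98}.

Choose integers $e_i$ with $\sum e_im_i=1$, and put $K=\CC(B)$. As in \cite{Kol25b}, the degree one cycle $\sum e_i(W_i)_K$ on the torsor $X_K$ has a well-defined sum $s\in X(K)$. Take $s$ as the origin of $X_K$, and write $t_w$ for translation by $w$.

The section $s$ is regular at each codimension one point $\eta\in B$, and $s(\eta)\in X'$ because $X$ is smooth. Say that a divisor \emph{avoids $s$} if its support contains no point $s(\eta)$ with $\eta$ of codimension at most one. Theorem~\ref{thm:models}(1), applied over $B_\reg$, shows that any two smooth models are isomorphic near $s(\eta)$. So the notion is preserved by strict transform.

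Let $W\subset X$ be a smooth closed $n$-dimensional subvariety finite over $B$, and let $H$ be an effective divisor disjoint from $W$. Denote by $H^W$ the closure in $X$ of the divisor $\sum_wt_w^*H_K$, where $w$ runs through the geometric points of $W_K$. We claim that $H^W$ avoids $s$. Over $B_\reg$, consider the action $a:P^\circ\times_BW\to X$ and the finite projection $q:P^\circ\times_BW\to P^\circ$. The closed set $q(a^{-1}H)$ misses the identity section, and its generic fiber is the support of $H^W_K$. The map $g\mapsto g+s$ identifies $P^\circ$ near the identity over $\eta$ with $X$ near $s(\eta)$. The claim follows.

\smallskip
(Step 2: prime divisors $D_1,\dots,D_l$ avoiding $s$ span $N^1(X/B)_\QQ$.) This space is spanned by finitely many very ample divisors $H$, and they still span after $B$ is shrunk. We choose them to miss the points $W_i\cap X_b$. After shrinking $B$, they miss all $W_i$. By the theorem of the square and the choice of origin, $\sum e_iH^{W_i}$ is linearly equivalent to $H$ on $X_K$. So only vertical prime divisors remain to be considered.

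By Lemma~\ref{lem:flat}, such a divisor dominates a prime divisor $T\subset B$, with generic point $\eta$. Exactly one component of $\pi^{-1}(T)$ contains $s(\eta)$, and the others avoid $s$. Since $\pi^*T$ is numerically trivial over $B$, the class of the first is a combination of the classes of the others.

\smallskip
(Step 3: a movable divisor avoiding $s$.) Let $W$ be a general complete intersection of $n$ very ample divisors. After shrinking $B$, it is finite over $B$ and disjoint from a general very ample divisor $H$, which has no vertical component. By Bertini's theorem, $W$ meets the nonempty scheme $X'_\eta$ transversally for each of the finitely many codimension one points $\eta\notin B_0$. We claim that for $k\gg0$ the linear system of
\[ A=kH^W+D_1+\dots+D_l \]
has no fixed divisor.

There is no horizontal one, since $A_K$ is base point free. As $B$ is affine, fixed divisors over $\eta$ can be detected after base change to the strict henselization $\cO$ of $\cO_{B,\eta}$. If $\eta\in B_0$, there is none, because the fiber is integral and a section can be divided by a power of the uniformizer. If $\eta\notin B_0$, then $W_\cO$ contains a section $w$. The translation $t_w$ preserves the nowhere vanishing form $\sigma^n$, so it is an isomorphism in codimension one on $X_\cO$. Write $H^W=t_w^*H+H'$ on $X_\cO$, where $H'$ is effective and has no vertical component. Then
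\[ A-kH'=t_w^*\Big(kH+\sum_j(t_w)_*D_j\Big) \]
is the strict transform of a base point free divisor for $k\gg0$. Hence $|A|$ has no vertical fixed divisor on $X_\cO$, which proves the claim.

\smallskip
(Step 4: conclusion.) The divisor $A$ is big over $B$. Run the $(K_X+\epsilon A)$-minimal model program over $B$, as in Theorem~\ref{A:mmp}(2). By Step 3 all its steps are flops. It ends with a model $Y$, smooth by Theorem~\ref{A:mmp}(3), on which $A$ is nef over $B$. Flops preserve numerical equivalence, so some $\QQ$-divisor $\sum a_jD_j$ is ample on $Y$. For small rational $\delta>0$, the divisor $A'=A+\delta\sum a_jD_j$ is ample and effective, and it avoids $s$. Thus $s$ is a rational map from the normal variety $B$ to the affine variety $Y\setminus\Supp A'$, regular in codimension one. It is therefore regular, and (3) holds.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{main:existence}]
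Let $X^n$ and $P$ be the N\'eron models over $B_\reg$ given by Theorem~\ref{thm:smoothbase}. By Theorem~\ref{thm:section} we have $B_\nm\subset B_\reg$, and $B_\nm$ is the image of $X^n$. Suppose that $Z\to B$ is smooth and admits a morphism $Z_0\to X_0$. \'Etale local sections of $Z$ then give rational sections of $\pi$, so $Z$ maps into $B_\nm$. Hence $X^n$ has the mapping property over all of $B$. This proves (1), (2) and the torsor property.

Suppose that $P_0$ has a N\'eron model over an open set $U\supset B_0$. Its Lie algebra is a vector bundle extending $\Omega_{U_\reg}$. So the tangent sheaf of $U$ is locally free and $K_U$ is Cartier. The map $\cO_B\to R\pi_*\cO_X$ splits by Theorem~\ref{A:kollar}(1), so $U$ has rational singularities by Theorem~\ref{A:singular}(2). These are canonical, as $K_U$ is Cartier. Theorem~\ref{A:singular}(3) shows that $U$ is smooth, which completes (3).

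For (4), apply Theorem~\ref{thm:models}(2) to the charts $P^\circ_{U_i}\subset X^n_{U_i}$.
\end{proof}

\section{Restriction to curves}\label{sec:curves}

Assume that $B$ is smooth, and fix a closed point $b$. Let $\tilde B\to B$ be its blow-up, $D$ the exceptional divisor, and $R$ the local ring of $\tilde B$ at the generic point of $D$. It is a discrete valuation ring with fraction field $K=\CC(B)$ and uniformizer $\varpi$. Let $N$ and $M$ be the classical N\'eron models of $P_K$ and $X_K$ over $R$.

When $X$ is smooth, we define a candidate for $M$. Let $F$ and $\nu:N_{F/X}\to T_bB$ be as in Theorem~\ref{main:curves}. Delete $X_b\setminus F$ from $X$ and blow up $F$. From the exceptional divisor, which parametrizes the lines in $N_{F/X}$, delete the lines killed by $\nu$. Call the resulting smooth variety $W$, and its exceptional divisor $E$. It is exactly the open subset of the blow-up on which $\mathfrak m_b$ generates the ideal of the exceptional divisor. So there is a morphism $W\to\tilde B$ under which $D$ pulls back to $E$, and its fiber over $[v]\in D$ is $\nu^{-1}(v)$. The action of $P^\circ$ on $X$ preserves $F$, so it lifts to $W$. By generic smoothness of $E\to D$, the base change $W_R$ is smooth over $R$. If $X_b$ is reduced, then $F=X'_b$ and $W_R=X'\times_B\Spec R$.

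\begin{theorem}\label{thm:generic}\leavevmode
\begin{enumerate}
\item The group scheme $P^\circ_R$ is the neutral component of $N$.
\item If $X$ is smooth, then $W_R=M$.
\end{enumerate}
\end{theorem}

\subsection{A lower bound for the order of the volume form}
Choose a closed point of $X_K$, with geometric points $w_1,\dots,w_d$. The map $x\mapsto\sum_i(x-w_i)$ extends by Theorem~\ref{A:neron}(1) to a morphism
\begin{equation}\label{eq:f}
f:X_0\to P_0,\qquad f(g+x)=d\cdot g+f(x).
\end{equation}
It is the quotient of $X_0$ by $P_0[d]$.

\begin{lemma}\label{lem:order}
Let $Q_0$ be $X_0$ or $P_0$. For every divisorial valuation $\Theta$ of $\CC(Q_0)$ whose center on $B$ is $b$, we have $\ord_\Theta(\vol)\ge n-1$.
\end{lemma}

\begin{proof}
By Cartan's formula, translation by a local holomorphic section $g$ of $P_0$ changes $\sigma$ by the pullback of a $2$-form on the base. This form is additive in $g$, so it vanishes when $g$ is torsion. Hence $\sigma=f^*\sigma_P$ for a $2$-form $\sigma_P$ on $P_0$, and $\sigma_P^n$ is a nonzero constant multiple of $\vol$. Write $\sigma_Q$ for $\sigma$ or $\sigma_P$, as appropriate.

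Realize $\Theta$ as a divisor on a smooth variety $\bar Q$ that is projective over $B$ and birational to $Q_0$. Some resolution $Y$ of $X$ has a generically finite surjection to $\bar Q$ that pulls $\sigma_Q$ back to $\sigma$. Taking the trace shows that $\sigma_Q$ is regular on $\bar Q$. A subvariety of $Y_b$ dominates $\Theta$, so $\sigma_Q$ restricts to zero on $\Theta$ by Lemma~\ref{lem:isotropic}.

If $z$ is an equation of $\Theta$ at a general point, we can therefore write $\sigma_Q=dz\wedge\alpha+z\beta$ with regular forms $\alpha$ and $\beta$. Then
\[ \sigma_Q^n=z^{n-1}\big(n\,dz\wedge\alpha\wedge\beta^{n-1}+z\beta^n\big).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(1) The mapping property gives a homomorphism $h:P^\circ_R\to N$. Let $c\ge0$ be the valuation of $\det\Lie(h)$. Then $\xi_1\wedge\dots\wedge\xi_n$ is $\varpi^c$ times a generator of $\det\Lie N$, while $dt$ is $\varpi^{n-1}$ times a generator of $\omega_{\tilde B}$. By \eqref{eq:vol}, the form $\vol$ has order $n-1-c$ along each component of the special fiber of $N$. Such a component defines a divisorial valuation centered over $b$, because $N$ spreads out over an open subset of $\tilde B$. Lemma~\ref{lem:order} forces $c=0$. Thus $h$ is \'etale, and it is an open immersion by Lemma~\ref{A:elementary}(2).

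(2) By Theorem~\ref{A:neron}(2), either $M$ is an $N$-torsor or its special fiber is empty. So $\vol$ has order exactly $n-1$ along each component of that fiber. It also has order $n-1$ along $E$, since $F$ has codimension $n$. The morphism $W_R\to M$ given by the mapping property is therefore \'etale, hence an open immersion.

Let $\Theta$ be a component of the special fiber of $M$, regarded as a divisor over $X$. Its discrepancy is $n-1$. Its center lies in $X_b$, so it has codimension $k\ge n$. A divisor over a smooth variety with center of codimension $k$ has discrepancy at least $k-1$. Equality holds only for the divisor obtained by blowing up the center, as one sees by extracting the divisor through successive blow-ups of its centers \cite[Lemma 2.45]{KM98}. Hence $k=n$, and $\Theta$ is the exceptional divisor over a component of $F$.

The valuation $\Theta$ dominates $R$ and has value $1$ on $\mathfrak m_b$. So its generic point lies in $W_R$. Thus $W_R$ is dense in the special fiber of $M$. It is stable under $P^\circ_R$, which by (1) acts transitively on each geometric component of that fiber. We conclude that $W_R=M$.
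\end{proof}

\subsection{Specialization to arcs}

\begin{proof}[Proof of Theorem~\ref{main:curves}]
The arc $\gamma$ lifts to $\tilde B$ and meets $D$ transversally at $[v]$. This point is not on the strict transform of $B\setminus B_0$. So it has an affine neighborhood $V$ with $V\setminus D\subset B_0$, on which we may assume that $\varpi$ is an equation of $D$.

(1) Let $q:V'\to V$ be the cyclic cover $z^m=\varpi$. For suitable $m$, Theorem~\ref{A:neron}(4) extends the pullback of $P_0$ to a $\mu_m$-equivariant semiabelian scheme $G'$ over $V'$. Then $\mathcal L=(q_*\Lie G')^{\mu_m}$ is a vector bundle on $V$ extending $\Lie P_0$. Let $\Spec\cO\to V$ be a morphism from a discrete valuation ring in which $\varpi$ is a uniformizer. By Theorem~\ref{A:neron}(3), the pullback of $\mathcal L$ is the Lie algebra of the N\'eron model over $\cO$.

Take $\cO=R$. Theorem~\ref{thm:generic}(1) shows that the vector bundles $\mathcal L$ and $\Lie P^\circ_V$ agree in codimension one, hence on $V$. Now take $\cO=\CC[[t]]$. The homomorphism $\gamma^*P^\circ\to N(\gamma)$ is then an isomorphism on Lie algebras. So it is \'etale, and it is an open immersion.

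(3) Since $v$ is general, we may shrink $V$ around the generic point of $D$. We arrange that $W_V$ is smooth over $V$, with relative tangent bundle trivialized by $\xi_1,\dots,\xi_n$. By (1), the morphism $\gamma^*W\to M(\gamma)$ is \'etale, hence an open immersion. It remains to show that every $\CC((t))$-point of $\gamma^*X$ extends to a section of $\gamma^*W$.

Choose a smooth variety $Y$, projective over $V$ and equal to $X$ over $V\setminus D$, on which $\varpi$ defines a divisor with simple normal crossings support. Shrink $V$ so that the components of this divisor are smooth over $D$. Let $Y'$ be the smooth locus of $Y\to V$. Theorem~\ref{thm:generic}(2) gives a morphism $Y'_R\to W_R$, which extends to $Y'\to W_V$ after shrinking $V$ once more. None of these choices depends on $\gamma$. A $\CC((t))$-point extends to an arc in $Y$ along which $\varpi$ has order one. This arc meets only one component of the divisor, and that component has multiplicity one. So the arc lies in $Y'$ and maps to $W_V$. Hence $M(\gamma)=\gamma^*W$, whose special fiber is $\nu^{-1}(v)$.

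(2) By (1), the morphism $\gamma^*X'\to M(\gamma)$ is an open immersion, and its special fiber is a union of components. In particular $M(\gamma)$ is a trivial $N(\gamma)$-torsor. The neutral component of the special fiber of $N(\gamma)$ is divisible and of finite index. So the component group is the quotient of the torsion subgroup $(\Lambda\otimes\QQ/\ZZ)^{\mathsf T}$ by its maximal divisible subgroup. By the snake lemma, this is the torsion subgroup of $\coker(\mathsf T-1)$.

Now $\mathsf T$ is the monodromy around $D$. Hence the number of components of the special fiber of $M(\gamma)$ is the same for all transversal arcs. For a general arc it is the number of components of $X'_b$, by (3). The open immersion is therefore surjective for every transversal arc.
\end{proof}

\section{Separatedness and finite type}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{main:finite}]
We first prove that (1)--(4) are equivalent for $P$. Clearly (4) implies (1) and (2), and (2) implies (3).

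(1) $\Rightarrow$ (3). Fix $b$ and use the notation of \S\ref{sec:curves}. The homomorphism $P_R\to N$ is \'etale by Theorem~\ref{thm:generic}(1). If $P$ is separated, it is an open immersion by Lemma~\ref{A:elementary}(2). Since $N$ is of finite type, so is the special fiber $P_b\times\Spec\CC(D)$ of $P_R$.

(3) $\Rightarrow$ (4). Multiplication by $m$ is \'etale on $P$. By the mapping property, its kernel $P[m]$ represents the \'etale sheaf $j_*P_0[m]$, where $j:B_0\to B$ is the inclusion. So the torsion subgroup of $P_b(\CC)$ is $(\Lambda\otimes\QQ/\ZZ)^{\Gamma_b}$, where $\Gamma_b$ is the local monodromy group at $b$. The group $P_b^\circ(\CC)$ is divisible and of finite index. Hence $\pi_0(P_b)$ is the quotient of this torsion subgroup by its maximal divisible subgroup. The conjugacy class of $\Gamma_b$ is constant along the strata of a finite Whitney stratification of $(B,B_0)$. Therefore one integer $m$ kills all the groups $\pi_0(P_b)$.

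It follows that $[m]:P\to P^\circ$ is a $P[m]$-torsor. The space $P[m]$ is the \'etale locus of the normalization of $B$ in $P_0[m]$. Indeed, a local section over $B_0$ extends to this finite normal scheme, and its image is then a connected component. So $P[m]$ is separated and of finite type. Thus $P\to P^\circ$ is separated and quasi-finite, and $P$ is a quasi-projective scheme by Zariski's main theorem.

Next we treat $X^n$. To compare (1)--(4), we may replace $B$ by the image of $X^n$, so that $X^n$ is a $P$-torsor. Each of (1)--(3) holds for $X^n$ if and only if it holds for $P$. If they hold, the map \eqref{eq:f} extends to a separated quasi-finite morphism $X^n\to P$, since \'etale locally it is $[d]$ followed by a translation. So $X^n$ is quasi-projective.

Over the original base, Theorem~\ref{thm:models} with $V=X^n$ gives (4) $\Rightarrow$ (5), and the converse is clear. Finally, suppose that these conditions hold, that $X$ is smooth, and that $X_b$ is reduced. Then $X^n_R\to M$ is an open immersion, because $P_R\to N$ is. By Theorem~\ref{thm:generic}(2) we have $X'_R=M$. Hence $X'_b=X^n_b$.
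\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

Both parts of Proposition~\ref{main:examples} come from Beauville--Mukai systems. Let $S$ be a projective K3 surface, and let $H$ be a primitive base point free class with $H^2=2n-2>0$. Take $\beta\in\Pic(S)_\QQ$ with $\beta\cdot H=0$, and put $\alpha=\beta-H/2$. Call a pure sheaf $\mathcal F$ of dimension one with $c_1(\mathcal F)=H$ and $\chi(\mathcal F)=1-n$ \emph{stable} if $\chi(\mathcal G)>\alpha\cdot c_1(\mathcal G)$ for each nontrivial pure quotient $\mathcal G$. After tensoring with a sufficiently ample class $A$, this is Simpson stability for the polarization $\alpha+A$.

We choose $\beta$ \emph{general}, meaning that $\alpha\cdot C'\notin\ZZ$ for every nonzero proper subcurve $C'$ of a member of $|H|$. This is a dense condition, since the classes $C'$ are finite in number and none is proportional to $H$. The stable sheaves then form a projective hyper-K\"ahler manifold $X_\beta$, with a Lagrangian fibration $X_\beta\to|H|=\PP^n$ given by the Fitting support \cite{Muk84,Yos01}. Over the smooth curves it is the relative Jacobian. So all the $X_\beta$ are models of one another, and they have a rational section.

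\begin{lemma}\label{lem:BM}
The fiber of $X'_\beta$ over a curve $C\in|H|$ consists of the line bundles $L$ of degree $0$ on $C$ such that
\begin{equation}\label{eq:stable}
\big|\deg(L|_{C'})-\beta\cdot C'\big|<\tfrac12\,C'\cdot(H-C')\qquad\text{for all }0<C'<C .
\end{equation}
Its components correspond to the multidegrees that satisfy these inequalities.
\end{lemma}

\begin{proof}
Line bundles on a curve extend along every deformation of the curve, so the stable ones lie in $X'_\beta$. Conversely, a point of $X'_\beta$ lies on a section over some \'etale $U\to|H|$, which we may assume comes from a family of sheaves. This family is a maximal Cohen--Macaulay sheaf of rank one on the universal curve $\mathcal C_U$. Since $H$ is base point free, $\mathcal C_U$ is a smooth variety, so the sheaf is invertible.

The pure quotients of $L$ are the sheaves $L|_{C'}$, and $\chi(L|_{C'})=\deg(L|_{C'})-C'^2/2$. The stability conditions for $C'$ and $C-C'$ together give \eqref{eq:stable}. Every multidegree occurs, and the line bundles of a given multidegree form a torsor under the connected group $\Pic^\circ(C)$.
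\end{proof}

\subsection{First example: a quasi-projective N\'eron model larger than $X'$}
Let $\ell\subset\PP^2$ be a line meeting a smooth quintic transversally. Let $\bar S$ be the double plane branched along their union, and $S$ its minimal resolution, with exceptional curves $E_1,\dots,E_5$. Let $H$ be the pullback of a line, so that $n=2$. The point $b=[\ell]\in|H|$ corresponds to the curve
\[ C_b=2\Sigma+E_1+\dots+E_5,\qquad \Sigma^2=-2,\quad \Sigma\cdot E_i=H\cdot\Sigma=1,\quad H\cdot E_i=0. \]
Only finitely many other lines have a non-integral preimage in $\bar S$, since each gives a smooth rational curve of degree one on $S$. Let $B\subset|H|$ be their complement. A curve over $B\setminus\{b\}$ is either integral or the sum of one $E_i$ and an integral curve.

Put $e_i=\deg(L|_{E_i})$ and $x_i=e_i-\beta\cdot E_i$. On a reducible curve over $B\setminus\{b\}$, condition \eqref{eq:stable} reads $|x_i|<1$. On $C_b$, the multidegrees of total degree $0$ correspond to the vectors $e\in\ZZ^5$ with even sum. Up to passing to the complement, a subcurve of $C_b$ is $E_I=\sum_{i\in I}E_i$ or $\Sigma+E_I$. For these, $C'\cdot(H-C')$ equals $2|I|$ and $3$, and $\deg(L|_{C'})-\beta\cdot C'$ equals $\sum_{i\in I}x_i$ and $\frac12(\sum_{i\in I}x_i-\sum_{i\notin I}x_i)$, respectively. So \eqref{eq:stable} becomes
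\[ |x_i|<1\ \text{ for all }i,\qquad |x_1|+\dots+|x_5|<3. \]

Let $Y\to B$ be the restriction of $X_\beta$ for a general $\beta$ with all $\beta\cdot E_i$ close to $1/2$. The stable multidegrees on $C_b$ are the $16$ vectors in $\{0,1\}^5$ with even sum. Let $X\to B$ be defined in the same way with $1/4$ in place of $1/2$. A vector in $\{0,1\}^5$ with sum $k$ now has $\sum|x_i|$ close to $5/4+k/2$, so $k=4$ is excluded. Thus $X'\to B$ is surjective, and
\[ Y'_b\text{ has }16\text{ components},\qquad X'_b\text{ has }11\text{ components}. \]

We claim that $Y'=X^n$. Take an \'etale local section $U\to X^n$ through a closed point over $b'\in B$. Since $H\cdot\Sigma=1$, the generic curve has a rational point. So the section is generically given by a line bundle, which extends to a line bundle $L$ on the smooth variety $\mathcal C_U$. Tensoring with $\cO_S(E_i)$ does not change $L$ on the generic curve, lowers $e_i$ by $2$, and leaves the other $e_j$ fixed. We may thus assume that $e_i\in\{0,1\}$ for each $E_i\subset C_{b'}$. Then $L$ is stable for $Y$ near $b'$, so the section lies in $Y'$ there. This proves the claim.

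Hence $X^n=Y'$ is quasi-projective and $X'\neq X^n$, which is Proposition~\ref{main:examples}(1). Products with a constant elliptic fibration give such examples in every even dimension at least $4$.

\begin{remark}\label{rmk:flop}
In the notation of \cite{Kim24}, the example has $B_{\mathrm{ft}}=B_{\mathrm{sep}}=B$ and $b\notin B_{\mathrm{tor}}$. The proof of Proposition 1.7(2) there uses the last lemma of its \S5, which asserts that a Mukai flop takes a reduced fiber component to a reduced one. Our $X$ and $Y$ are connected by Mukai flops \cite[Theorem 1.2]{WW03}, and their fibers over $b$ have different numbers of reduced components. So that lemma does not hold in general. The existence theorem \cite[Theorem 1.2]{Kim24} does not depend on it.
\end{remark}

\subsection{Second example: a nowhere reduced fiber that is not multiple}
Let $S$ be an elliptic K3 surface with a section $\Sigma$ and a smooth fiber $\Phi$. The class $H=2\Sigma+5\Phi$ is base point free, as one sees from the Weierstrass model. It satisfies $H^2=12$ and $H\cdot\Sigma=1$, so it is primitive and $n=7$. Choose a general $\beta$ with $\beta\cdot\Sigma$ close to $5/2$.

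A line bundle $L$ of degree $0$ on the curve $C=2\Sigma+5\Phi$ has $\deg(L|_\Sigma)\in5\ZZ$. But \eqref{eq:stable} for $C'=\Sigma$ requires $|\deg(L|_\Sigma)-\beta\cdot\Sigma|<3/2$. So no line bundle on $C$ is stable. By Lemma~\ref{lem:BM}, the fiber of $X_\beta\to\PP^7$ over $C$ has no reduced component. On the other hand, the fibration has a rational section. Hence it has no multiple fiber, and $X^n\cong P$ over all of $\PP^7$. This proves Proposition~\ref{main:examples}(2).

In particular, coprime multiplicities do not force a reduced component on fibers over points of higher codimension. For other nowhere reduced fibers of Beauville--Mukai systems, see \cite{BF26}.

\appendix
\section{Backgrounds}\label{sec:background}

\begin{theorem}[Higher direct images]\label{A:kollar}\leavevmode
\begin{enumerate}
\item \textup{\cite[I, Theorem 2.1; II, Theorem 3.1]{Kol86}} If $\tau:Y\to B$ is projective and surjective with $Y$ smooth, then the sheaves $R^i\tau_*\omega_Y$ are torsion-free, and $R\tau_*\omega_Y\cong\bigoplus_iR^i\tau_*\omega_Y[-i]$.
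\item \textup{\cite[Theorem 1, Corollary 3]{KK25}} If $\pi:X\to B$ is flat and projective and $X$ has rational singularities, then the sheaves $R^i\pi_*\cO_X$ are locally free and commute with base change. The neutral component of $\Pic_{X/B}$ is a smooth group algebraic space.
\end{enumerate}
\end{theorem}

\begin{theorem}[Singularities]\label{A:singular}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem 2.3]{Kal06}} A symplectic variety has a finite stratification into smooth connected Poisson subvarieties on which the bracket is nondegenerate. Local vector fields lift to its functorial resolution \textup{\cite[Corollary 4.7]{GKK10}}.
\item \textup{\cite[Theorem 1]{Kov00}} If $\pi:X\to B$ is a morphism, $X$ has rational singularities, and $\cO_B\to R\pi_*\cO_X$ has a left inverse, then $B$ has rational singularities.
\item \textup{\cite[Theorem 6.1]{GKKP11}} A klt variety with locally free tangent sheaf is smooth.
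\end{enumerate}
\end{theorem}

\begin{theorem}[Minimal models]\label{A:mmp}
Let $Y$ be smooth and $Y\to B$ a projective surjection with connected fibers onto a normal variety.
\begin{enumerate}
\item \textup{\cite[Theorem 1.8]{Bir12}} Suppose that $K_Y\sim E$ with $E$ effective and vertical, and that each prime divisor of $B$ is dominated by a prime divisor not contained in $E$. Then the $K_Y$-minimal model program over $B$ with ample scaling terminates and contracts $E$.
\item \textup{\cite[Corollary 1.4.2]{BCHM10}} If $(Y,\epsilon A)$ is klt and $A$ is big over $B$, the $(K_Y+\epsilon A)$-minimal model program over $B$ with ample scaling terminates.
\item \textup{\cite{Kaw08}, \cite[Corollary 31]{Nam08}} Birational $\QQ$-factorial terminal minimal models over $B$ are connected by flops. A $\QQ$-factorial flop of a smooth symplectic variety is smooth.
\end{enumerate}
\end{theorem}

\begin{theorem}[Abelian varieties]\label{A:neron}
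All schemes below have residue characteristic $0$.
\begin{enumerate}
\item \textup{\cite[Corollary 8.4.6]{BLR90}} Over a regular base, a rational map from a smooth scheme to a torsor under an abelian scheme is a morphism.
\item \textup{\cite[\S1.3, \S6.5]{BLR90}} Over a discrete valuation ring, an abelian variety and a torsor under it have separated N\'eron models $N$ and $M$ of finite type. Either $M$ is an $N$-torsor or its special fiber is empty.
\item \textup{\cite[\S7.4]{BLR90}, \cite[Theorem 4.2]{Edi92}} If the abelian variety has a semiabelian model $G'$ over a totally ramified Galois extension with group $\mu_m$, then $\Lie N=(\Lie G')^{\mu_m}$. Adjoining a suitable root of a uniformizer gives such an extension.
\item \textup{\cite[Theorem V.6.7]{FC90}} Let $D$ be a smooth divisor in a smooth variety $V$. An abelian scheme over $V\setminus D$ with semiabelian reduction at the generic points of $D$ extends uniquely to a semiabelian scheme over $V$.
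\end{enumerate}
\end{theorem}

\begin{lemma}\label{A:elementary}\leavevmode
\begin{enumerate}
\item If a rational map from a normal algebraic space of finite type over $\CC$ to a variety extends holomorphically near a point, then it is regular at that point.
\item Let $h:Z\to Z'$ be an \'etale separated morphism of algebraic spaces that is an open immersion on a dense open subspace. Then $h$ is an open immersion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The question is \'etale local on the source. The Zariski closure of the graph equals its classical closure, so it has a single point over the given point. Zariski's main theorem applies there.

(2) The diagonal is open, closed and dense in $Z\times_{Z'}Z$. So $h$ is an \'etale monomorphism.
\end{proof}

\end{document}
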